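\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Stwo}{\mathbb{S}^2}
\newcommand{\Sk}{\mathbb{S}^1_{k^\perp}}
\newcommand{\bn}{\bar{\nabla}}
\newcommand{\tn}{\tilde{\nabla}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\PE}{\mathscr{P}_{2,E}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\divk}{\operatorname{div}_k}

\title{Boltzmann to Landau from weak convergence alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carrillo, Delgadino and Wu proved that H-gradient flows of the homogeneous
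Boltzmann equation converge, in the grazing collision limit, to H-gradient
flows of the Landau equation for all soft potentials $\gamma\in[-4,0)$. We give
a short and self-contained proof of their theorem. The Boltzmann dissipation is
bounded from below by functionals that are linear in the product $f(v)f(v_*)$,
and the limiting flux is obtained from the Riesz representation theorem. No
regularity estimate, strong compactness or compactness of collision rates is
used, and the angular kernel need not be singular.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The velocity distribution of a spatially homogeneous dilute gas evolves by the
Boltzmann equation
\begin{equation}
\label{eq:boltz}
\partial_t f=\int_{\R^3}\int_{\Stwo}(f'f_*'-ff_*)\,B(|v-v_*|,\theta)\,d\sigma dv_* .
\end{equation}
The symbols $f,f_*,f',f_*'$ stand for the values of $f$ at $v$, $v_*$ and
\[
v'=\frac{v+v_*}{2}+\frac{|v-v_*|}{2}\sigma,\qquad
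v_*'=\frac{v+v_*}{2}-\frac{|v-v_*|}{2}\sigma,
\]
and $\theta\in[0,\pi/2]$ is the angle between $v-v_*$ and $\sigma$. Suppose that
$B$ is replaced by kernels $B^\epsilon(r,\theta)=r^\gamma\beta^\epsilon(\theta)/\sin\theta$
for which $\theta^2\beta^\epsilon(\theta)\,d\theta$ concentrates at $\theta=0$ with
mass $8/\pi$. In this \textbf{grazing collision limit}, \eqref{eq:boltz} turns into the
Landau equation
\begin{equation}
\label{eq:landau}
\partial_t f=\nabla\cdot\int_{\R^3}|v-v_*|^{2+\gamma}\,\Pi\,(\nabla-\nabla_*)(ff_*)\,dv_*,
\end{equation}
where $\Pi$ is the orthogonal projection onto $\{v-v_*\}^\perp$. Carrillo, Delgadino
and Wu~\cite{CDW22} justified this limit at the level of the gradient flow
formulations of the two equations, for data with only finite energy and entropy.
The purpose of this paper is to give a simpler proof of their theorem.

\smallskip

\paragraph{\textbf{Earlier work on the grazing collision limit.-}}
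The convergence of the collision operators was computed in~\cite{DL92,D92}.
Convergence of solutions is due to Arsen'ev and Buryak~\cite{AB90} under
restrictive assumptions, and to Villani~\cite{V98}, whose H-solutions reach very
soft potentials. Strong convergence was obtained by Alexandre and
Villani~\cite{AV04} from the regularity estimate of~\cite{ADVW00}, and rates were
obtained by Godinho~\cite{G13}. The gradient flow structures of~\eqref{eq:boltz}
and~\eqref{eq:landau} were constructed by Erbar~\cite{E24} and by Carrillo,
Delgadino, Desvillettes and Wu~\cite{CDDW24}, and \cite{CDW22} connects them by the
scheme of Sandier and Serfaty~\cite{SS04,S11}. The closest later work we know is
that of Duong, Golubkov and He~\cite{DGH25}. They extend the method
of~\cite{CDW22} to delocalised collisions and non-quadratic dissipation
potentials, keeping the angular singularity and adding velocity averaging for
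compactness.

\smallskip

\paragraph{\textbf{Entropy dissipation and duality.-}}
The entropy $\cH[f]=\int f\log f$ formally decreases along the two equations at
the rates
\begin{align*}
D_B^\epsilon(f)&=\frac14\iint_{\R^6}\int_{\Stwo}(f'f_*'-ff_*)\log\frac{f'f_*'}{ff_*}\,
B^\epsilon\,d\sigma dv_*dv,\\
D_L(f)&=2\iint_{\R^6}\big|\tn\sqrt{ff_*}\big|^2dv_*dv,\qquad
\tn:=|v-v_*|^{1+\frac\gamma2}\,\Pi\,(\nabla-\nabla_*).
\end{align*}
The Sandier--Serfaty scheme requires a $\liminf$ inequality for these dissipations
and another one for the metric derivatives.

In~\cite{CDW22}, the dissipations are compared with functionals that are affine in
$\sqrt{ff_*}$. The square root is not weakly continuous, so strong compactness is
needed, and it is supplied by a version of~\cite{ADVW00} that is uniform in
$\epsilon$. The test vector fields must also be replaced by gradients, which is done
by solving Poisson equations on spheres. We use functionals that are linear in
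$ff_*$. For every smooth vector field $\xi$ compactly supported in $\{v\ne v_*\}$
and every probability density $f$, Young's inequality and a Taylor expansion give
\begin{equation}
\label{eq:key}
D_B^\epsilon(f)\ \ge\ J(f,\xi)-C_\xi\,\epsilon,\qquad
J(f,\xi):=-\iint_{\R^6}ff_*\Big(\tn\cdot\xi+\frac12|\xi|^2\Big).
\end{equation}
Since $J(\cdot,\xi)$ is weakly continuous and $\sup_\xi J(f,\xi)=D_L(f)$, the first
$\liminf$ inequality follows.

For the metric derivatives, \cite{CDW22} selects optimal collision rates, proves
their compactness after a weighted rescaling, and converts the limit into a Landau
flux. We pass to the limit in a scalar inequality in which no flux appears. The
Landau flux is produced afterwards by the Riesz theorem.

Several ingredients are borrowed. The overall scheme, the Arzel\`a--Ascoli step, and
the use of the arithmetic mean and of Lemma~\ref{lem:Gamma} to handle the action are
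from~\cite{CDW22}, which builds on~\cite{V98,E24}. Treating $ff_*$ as a function of
six variables on which collisions act along spheres is familiar from~\cite{V98,GS25},
and convexity in $ff_*$ is used in~\cite{E24} to prove lower semicontinuity of the
dissipation for a fixed cut-off kernel. Variational formulas for Fisher informations
that are linear in the density are classical, see~\cite{DV75,HM14}. The Riesz
argument is modelled on~\cite[Theorem~8.3.1]{AGS08}. What we add is the test function
behind~\eqref{eq:key}, and the observation that these elementary tools then suffice
for the whole theorem.

\smallskip

\paragraph{\textbf{Plan of the paper.-}}
Section~\ref{sec:main} states the theorem and reduces it to three steps.
Sections~\ref{sec:notation} and~\ref{sec:gf} fix the coordinates and recall the two
metrics. The three steps are carried out in Sections~\ref{sec:cpct}, \ref{sec:diss}
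and~\ref{sec:md}. No result from kinetic theory is quoted in the proofs.

\section{Main Result}
\label{sec:main}

We work with the notion of solution of~\cite{CDW22}. The Boltzmann and Landau metrics
$d_\epsilon,d_L$ and their metric derivatives $|\dot f|_\epsilon,|\dot f|_L$ are defined in
Section~\ref{sec:gf}. Weak convergence, written $\wto$, is convergence against bounded
continuous functions. Throughout, $T>0$ is fixed and $\epsilon\le1$.

\begin{definition}[H-gradient flows]
\label{def:H}
A curve $(f_t)_{t\in[0,T]}$ of probability densities on $\R^3$ is an \emph{H-gradient
flow} of the Boltzmann equation with kernel $B^\epsilon$ if it is absolutely
continuous for $d_\epsilon$, its second moment is finite and non-increasing, and
\begin{equation}
\label{eq:EDI}
\cH[f_t]+\frac12\int_0^tD_B^\epsilon(f_s)\,ds+\frac12\int_0^t|\dot f|_\epsilon^2(s)\,ds
\le\cH[f_0]<\infty\qquad\text{for all }t\in[0,T].
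\end{equation}
H-gradient flows of the Landau equation are defined in the same way, with
$d_L,D_L,|\dot f|_L$ in place of $d_\epsilon,D_B^\epsilon,|\dot f|_\epsilon$.
\end{definition}

Our assumptions are the following.
\begin{enumerate}[label=(\textbf{A\arabic*})]
\item\label{A1} The initial data converge weakly to a probability density $f_0$, and
\[
E:=\sup_\epsilon\int_{\R^3}|v|^2f_0^\epsilon\,dv<\infty,\qquad
\cH[f_0^\epsilon]\to\cH[f_0]<\infty .
\]
\item\label{A2} For some $\gamma\in[-4,0)$ and some measurable $\beta\ge0$ supported in
$[0,\pi/2]$,
\[
B^\epsilon(r,\theta)\sin\theta=r^\gamma\beta^\epsilon(\theta),\qquad
\beta^\epsilon(\theta)=\frac{\pi^3}{\epsilon^3}\beta\Big(\frac{\pi\theta}{\epsilon}\Big),\qquad
\int_0^{\pi/2}\theta^2\beta(\theta)\,d\theta=\frac8\pi .
\]
\end{enumerate}

\begin{remark}
In~\cite{CDW22} it is also assumed that $\beta$ is bounded on each interval
$[\delta,\pi/2]$ with $\delta>0$, and that $\beta(\theta)\ge c_1\theta^{-1-\nu}$ for some
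$c_1>0$ and $\nu\in(0,2)$. We need neither condition.
\end{remark}

\begin{theorem}[Grazing collision limit of H-gradient flows, {\cite{CDW22}}]
\label{thm:main}
Let $f^\epsilon$ be H-gradient flows of the Boltzmann equations with kernels
$B^\epsilon$, and assume~\ref{A1} and~\ref{A2}. Then there are a subsequence
$\epsilon\downarrow0$ and an H-gradient flow $f$ of the Landau equation, starting from
$f_0$, such that $f_t^\epsilon\wto f_t$ for every $t\in[0,T]$.

In addition, $t\mapsto\int\phi f_t$ is H\"older continuous of exponent $\frac12$ for each
$\phi\in\dot W^{1,\infty}(\R^3)$ if $\gamma\ge-2$, and for each
$\phi\in\dot W^{2,\infty}(\R^3)$ if $\gamma<-2$.
\end{theorem}

\begin{proof}
Let $\PE$ be the weakly compact set of probability measures on $\R^3$ with second
moment at most $E$. Extend $\cH$ by $+\infty$ to measures without a density. Then
$\cH[\mu]+\int|v|\,d\mu+\log(8\pi)$ is the relative entropy of $\mu$ with respect to
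$e^{-|v|}/8\pi$, and the first moment is continuous on $\PE$. Hence $\cH$ is bounded
below and weakly lower semicontinuous on $\PE$. Definition~\ref{def:H} and~\ref{A1}
therefore give a constant $K$ such that, for all small $\epsilon$,
\begin{equation}
\label{eq:bounds}
f_t^\epsilon\in\PE\ \text{ and }\ \cH[f_t^\epsilon]\le K\ \text{ for all }t,\qquad
\int_0^T|\dot f^\epsilon|_\epsilon^2\,dt\le K .
\end{equation}
We prove three facts below.
\begin{enumerate}
\item Along a subsequence, $f_t^\epsilon\wto f_t$ for every $t$, where $f$ is a curve of
densities with the stated time regularity (Proposition~\ref{prop:cpct}).
\item For every $t$, $\liminf_\epsilon D_B^\epsilon(f_t^\epsilon)\ge D_L(f_t)$
(Proposition~\ref{prop:diss}).
\item The curve $f$ has constant second moment, is absolutely continuous for $d_L$, and
satisfies $\liminf_\epsilon\int_0^t|\dot f^\epsilon|_\epsilon^2\ge\int_0^t|\dot f|_L^2$ for every
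$t$ (Proposition~\ref{prop:md}).
\end{enumerate}
Take the lower limit in~\eqref{eq:EDI} along the subsequence. By these facts, Fatou's
lemma and the lower semicontinuity of $\cH$,
\[
\cH[f_t]+\frac12\int_0^tD_L(f_s)\,ds+\frac12\int_0^t|\dot f|_L^2(s)\,ds
\le\lim_{\epsilon\downarrow0}\cH[f_0^\epsilon]=\cH[f_0].
\]
Thus $f$ meets every requirement of Definition~\ref{def:H}.
\end{proof}

\section{Notations and small angle expansion}
\label{sec:notation}

\subsection{Spherical coordinates}
On $\Omega:=\{(v,v_*)\in\R^6:v\ne v_*\}$ we use the variables
\[
y=\frac{v+v_*}{2},\qquad r=|v-v_*|,\qquad k=\frac{v-v_*}{r},\qquad
dv_*dv=r^2\,dr\,dy\,dk .
\]
A collision fixes $(y,r)$ and replaces $k$ by $\sigma$. For $G=G(y,r,k)$ we write
$G'=G(y,r,\sigma)$. The \emph{swap} $k\leftrightarrow\sigma$ preserves $\theta$ and the
measure $B^\epsilon d\sigma dv_*dv$ on $\Omega\times\Stwo$.

Write $\sigma=\cos\theta\,k+\sin\theta\,p$, with $p$ in the unit circle $\Sk$ orthogonal to
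$k$. Then $B^\epsilon d\sigma=r^\gamma\beta^\epsilon(\theta)\,d\theta dp$, and
\begin{equation}
\label{eq:circle}
\int_{\Sk}p\,dp=0,\qquad\int_{\Sk}p\otimes p\,dp=\pi\Pi .
\end{equation}
Since $\beta^\epsilon$ is supported in $[0,\epsilon/2]$, assumption~\ref{A2} gives
\begin{equation}
\label{eq:moments}
\int\theta^2\beta^\epsilon\,d\theta=\frac8\pi,\qquad
\int\theta^3\beta^\epsilon\,d\theta\le\frac{4\epsilon}{\pi}.
\end{equation}

Let $\nabla_k$ and $\divk$ be the gradient and the divergence on $\Stwo$ at fixed $(y,r)$.
The operator $\tn$ and its negative adjoint are
\[
\tn G=2r^{\gamma/2}\nabla_kG,\qquad
\tn\cdot\xi=(\nabla-\nabla_*)\cdot\big(r^{1+\frac\gamma2}\Pi\xi\big)=2r^{\gamma/2}\divk(\Pi\xi).
\]
In the definition of $D_L$, the derivative $\tn\sqrt{ff_*}$ is a distribution on $\Omega$,
and $D_L(f)=+\infty$ unless it belongs to $L^2$ (see also Remark~\ref{rem:diag}). For
a function $\phi$ of one velocity we set
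\[
\bn\phi:=\phi'+\phi_*'-\phi-\phi_*,\qquad
\tn\phi:=r^{1+\frac\gamma2}\,\Pi\big(\nabla\phi(v)-\nabla\phi(v_*)\big).
\]

\subsection{The two quadratic forms}
For $\phi\in C_c^\infty(\R^3)$, define on $\Omega$
\[
\Gamma_\epsilon\phi:=\frac14\int_{\Stwo}|\bn\phi|^2B^\epsilon d\sigma\quad(\epsilon>0),\qquad
\Gamma_0\phi:=\frac12|\tn\phi|^2 .
\]

\begin{lemma}
\label{lem:Gamma}
For $\epsilon\in[0,1]$, the function $\Gamma_\epsilon\phi$ is continuous on $\Omega$, and
\[
\Gamma_\epsilon\phi\le4\|D^i\phi\|_\infty^2\,r^{2i+\gamma}\quad(i=1,2),\qquad
|\Gamma_\epsilon\phi-\Gamma_0\phi|\le C_\phi\,\epsilon\,r^{4+\gamma}.
\]
\end{lemma}

\begin{proof}
The case $\epsilon=0$ is immediate. For $\epsilon>0$, fix $(y,r,k,p)$ and regard $\sigma$ and
$q:=\bn\phi$ as functions of $\theta$. Then $q(0)=0$ and
\[
\partial_\theta q=\frac r2\,\partial_\theta\sigma\cdot\big(\nabla\phi(v')-\nabla\phi(v_*')\big).
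\]
Since $|v'-v_*'|=r$ and $|\partial_\theta\sigma|=|\partial^2_\theta\sigma|=1$, we have
$|\partial_\theta q|\le r^i\|D^i\phi\|_\infty$ and
$|\partial_\theta^2q|\le r^2\|D^2\phi\|_\infty$. Therefore
\[
q^2\le\theta^2r^{2i}\|D^i\phi\|_\infty^2,\qquad
q^2=\frac{\theta^2r^2}{4}\big|p\cdot(\nabla\phi(v)-\nabla\phi(v_*))\big|^2+O(\theta^3r^4).
\]
Integrating against $\frac14r^\gamma\beta^\epsilon d\theta dp$ and
using~\eqref{eq:circle}--\eqref{eq:moments} gives both estimates. For each $\theta$, the
function $\int_{\Sk}q^2dp$ is continuous on $\Omega$, so $\Gamma_\epsilon\phi$ is continuous by
dominated convergence.
\end{proof}

From now on, $j=1$ if $\gamma\ge-2$ and $j=2$ if $\gamma<-2$, so that
$\alpha:=2j+\gamma\in[0,2)$. For $\mu\in\PE$ and $\epsilon\in[0,1]$, Lemma~\ref{lem:Gamma} gives
\begin{equation}
\label{eq:N}
N_\epsilon(\phi,\mu):=\Big(\iint_\Omega\Gamma_\epsilon\phi\;d(\mu\otimes\mu)\Big)^{1/2}
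\le C_E\|D^j\phi\|_\infty .
\end{equation}

\begin{lemma}
\label{lem:N}
Let $\mu_n\in\PE$ converge weakly to a density $f$, and let $\phi\in C_c^\infty(\R^3)$.
Suppose that either $\epsilon_n=\epsilon$ for all $n$, or $\epsilon_n\to\epsilon=0$. Then
$N_{\epsilon_n}(\phi,\mu_n)\to N_\epsilon(\phi,f)$.
\end{lemma}

\begin{proof}
Let $\chi\in C_c(\Omega)$ with $0\le\chi\le1$. By Lemma~\ref{lem:Gamma},
$\chi\Gamma_{\epsilon_n}\phi$ converges uniformly to $\chi\Gamma_\epsilon\phi\in C_c(\Omega)$. As
$\mu_n\otimes\mu_n\wto ff_*$, the integrals cut off by $\chi$ converge. By H\"older's
inequality, the remainder is at most
\[
C_\phi\iint_{\Omega}(1-\chi)\,r^\alpha\,d(\mu_n\otimes\mu_n)
\le C_{\phi,E}\Big(1-\iint\chi\,d(\mu_n\otimes\mu_n)\Big)^{1-\frac\alpha2}
\longrightarrow C_{\phi,E}\Big(1-\iint\chi\,ff_*\Big)^{1-\frac\alpha2}.
\]
The last quantity also bounds the remainder for $f$. It tends to zero as
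$\chi\uparrow1$ on $\Omega$, because $ff_*$ gives no mass to the diagonal.
\end{proof}

\section{Gradient flow terminology}
\label{sec:gf}

We recall the definitions used in~\cite{CDW22}, which come from~\cite{E24,CDDW24}. Let
$(\mu_t)_{t\in[0,T]}$ be a weakly continuous curve of probability measures with finite,
non-increasing second moment. Let $(M_t)$ be a Borel family of Radon measures, scalar
on $\R^6\times\Stwo$ in the Boltzmann case and $\R^3$-valued on $\R^6$ in the Landau
case. The pair $(\mu,M)$ belongs to $CRE_T$ (\emph{collision rate equation}),
respectively to $GCE_T$ (\emph{grazing continuity equation}), if for all
$\phi\in C_c^\infty((0,T)\times\R^3)$
\begin{align}
\int_0^T\!\!\int\partial_t\phi\,d\mu_t\,dt+\frac14\int_0^T\!\!\int\bn\phi\,dM_t\,dt&=0,
\label{eq:CRE}\\
\text{respectively}\qquad
\int_0^T\!\!\int\partial_t\phi\,d\mu_t\,dt+\frac12\int_0^T\!\!\int\tn\phi\cdot dM_t\,dt&=0.
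\label{eq:GCE}
\end{align}
Both gradients are taken to be zero on the diagonal $v=v_*$.

Let $\Lambda(a,b)=\frac{a-b}{\log a-\log b}=\int_0^1a^sb^{1-s}ds$ be the logarithmic mean.
Since $a^sb^{1-s}\le sa+(1-s)b$,
\begin{equation}
\label{eq:mean}
\Lambda(a,b)\le\frac{a+b}{2}.
\end{equation}
Put $\lambda=B^\epsilon d\sigma\,\mu(dv)\mu(dv_*)$ on $\Omega\times\Stwo$, and let $\lambda'$ be its
image under the swap. The \emph{actions} are
\[
\cA_\epsilon(\mu,M)=\frac14\int\frac{|dM/d\omega|^2}{\Lambda(d\lambda/d\omega,\,d\lambda'/d\omega)}\,d\omega,
\qquad
\cA_L(\mu,M)=\frac12\int\frac{|dM/d\omega|^2}{d(\mu\otimes\mu)/d\omega}\,d\omega .
\]
Here $\omega$ is any $\sigma$-finite measure dominating the measures involved, $0/0=0$, and
$c/0=+\infty$ for $c>0$. For densities, these are
$\frac14\int|M|^2/(\Lambda(ff_*,f'f_*')B^\epsilon)$ and $\frac12\int|M|^2/(ff_*)$. We need only
one property of $\cA_\epsilon$. By Cauchy--Schwarz, \eqref{eq:mean} and the invariance of
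$|\bn\psi|$ under the swap,
\begin{equation}
\label{eq:CS}
\Big|\frac14\int\bn\psi\,dM\Big|\le\cA_\epsilon(\mu,M)^{1/2}\,N_\epsilon(\psi,\mu)
\qquad\text{for }\psi\in C_c^\infty(\R^3),
\end{equation}
whenever the action is finite.

The squared distance $d_\epsilon^2$ between two measures is the infimum of
$T\int_0^T\cA_\epsilon(\mu_t,M_t)\,dt$ over the pairs in $CRE_T$ that join them. It may be
infinite, and by rescaling time it does not depend on $T$. The distance $d_L$ is
obtained in the same way from $\cA_L$ and $GCE_T$. For either distance $d$, a curve is
\emph{absolutely continuous} if $d(\mu_s,\mu_t)\le\int_s^tm$ for some $m\in L^1(0,T)$ and all
$s\le t$. Its \emph{metric derivative}
\[
|\dot\mu|(t)=\lim_{h\to0}\frac{d(\mu_t,\mu_{t+h})}{|h|}
\]
then exists for almost every $t$ \cite[Theorem~1.1.2]{AGS08}.

\section{Compactness of the Boltzmann curves}
\label{sec:cpct}

The Boltzmann metric enters the proof only through the following estimate.

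\begin{lemma}
\label{lem:speed}
Let $\epsilon>0$, and let $g:[0,T]\to\PE$ be a curve of densities that is absolutely
continuous for $d_\epsilon$. For $\phi\in C_c^\infty(\R\times\R^3)$ and $0\le s\le t\le T$,
\[
\Big|\int\phi_tg_t-\int\phi_sg_s-\int_s^t\!\!\int(\partial_\tau\phi_\tau)\,g_\tau\,dv\,d\tau\Big|
\le\int_s^t|\dot g|_\epsilon(\tau)\,N_\epsilon(\phi_\tau,g_\tau)\,d\tau .
\]
\end{lemma}

\begin{proof}
For $0\le\tau<\tau+h\le T$, put $\ell_h=d_\epsilon(g_\tau,g_{\tau+h})+h^2$. Join $g_\tau$ and
$g_{\tau+h}$ by a pair $(\mu^h,M^h)\in CRE_1$ with total action at most $\ell_h^2$. This
path stays in $\PE$, since its second moment is monotone. By~\eqref{eq:CRE},
\eqref{eq:CS} and~\eqref{eq:N}, for all $\psi\in C_c^\infty(\R^3)$,
\begin{equation}
\label{eq:path}
\sup_{u\in[0,1]}\Big|\int\psi\,d\mu_u^h-\int\psi g_\tau\Big|
\le\ell_h\sup_{u\in[0,1]}N_\epsilon(\psi,\mu_u^h)\le C_E\,\ell_h\|D^j\psi\|_\infty .
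\end{equation}
Hence $\mu_u^h\wto g_\tau$ as $h\downarrow0$, uniformly in $u$. Lemma~\ref{lem:N} then gives
$\sup_uN_\epsilon(\psi,\mu_u^h)\to N_\epsilon(\psi,g_\tau)$.

Now let $I(\tau)=\int\phi_\tau g_\tau$, so that
\[
I(\tau+h)-I(\tau)=\int(\phi_{\tau+h}-\phi_\tau)\,g_{\tau+h}+\int\phi_\tau\,(g_{\tau+h}-g_\tau).
\]
We estimate the last term by~\eqref{eq:path} with $\psi=\phi_\tau$. The second bound there
shows that $|I(\tau+h)-I(\tau)|\le C(h+\ell_h)$, so $I$ is absolutely continuous. The first
bound, divided by $h$, gives as $h\downarrow0$
\[
\Big|\frac{dI}{d\tau}-\int(\partial_\tau\phi_\tau)\,g_\tau\Big|
\le|\dot g|_\epsilon(\tau)\,N_\epsilon(\phi_\tau,g_\tau)\qquad\text{for a.e. }\tau .
\]
Integrating over $[s,t]$ finishes the proof.
\end{proof}

\begin{proposition}
\label{prop:cpct}
Let $f^\epsilon$ be $d_\epsilon$-absolutely continuous curves satisfying~\eqref{eq:bounds}.
There is a weakly continuous curve of densities $f:[0,T]\to\PE$ such that, along a
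subsequence, $f_t^\epsilon\wto f_t$ for every $t$. For each $\phi\in\dot W^{j,\infty}(\R^3)$, the
function $t\mapsto\int\phi f_t$ is $\frac12$-H\"older continuous.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:speed}, \eqref{eq:N} and~\eqref{eq:bounds},
\begin{equation}
\label{eq:holder}
\Big|\int\psi\,(f_t^\epsilon-f_s^\epsilon)\Big|\le C_E\sqrt K\,\|D^j\psi\|_\infty|t-s|^{1/2}
\qquad\text{for }\psi\in C_c^\infty(\R^3).
\end{equation}
Choose $\psi_n\in C_c^\infty$ with $\|D^j\psi_n\|_\infty\le1$ that span a dense subspace of
$C_0(\R^3)$. The metric $\sum_n2^{-n}|\int\psi_n\,d(\mu-\nu)|$ induces the weak topology on
the compact set $\PE$, and the curves $f^\epsilon$ are equicontinuous for it. The
Arzel\`a--Ascoli theorem gives the subsequence and the limit $f$, which again
satisfies~\eqref{eq:holder}. By lower semicontinuity $\cH[f_t]\le K$, so each $f_t$ is a
density.

If $D^j\phi$ is bounded, then $|D^i\phi|\le C(1+|v|)^{j-i}$ for $0\le i\le j$. Mollify $\phi$ at
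scale $1/n$ and cut it off at scale $n$. This gives $\phi_n\in C_c^\infty$ with
$\phi_n\to\phi$ pointwise, $\|D^j\phi_n\|_\infty\le C$ and $|\phi_n|\le C(1+|v|^2)$.
Apply~\eqref{eq:holder} to $f$ and $\phi_n$, and conclude by dominated convergence.
\end{proof}

\begin{remark}
The H\"older statement in~\cite{CDW22} also lists $\gamma=0$, a value excluded by the
kernel assumption both there and here. Proposition~\ref{prop:cpct} holds for $\gamma=0$
too. Indeed, \eqref{eq:holder} needs only the second bound in~\eqref{eq:path},
and~\eqref{eq:N} remains true for $\alpha=2$.
\end{remark}

\section{Lower semicontinuous convergence of the dissipations}
\label{sec:diss}

In this section $F=ff_*$, and $J$ is the functional defined in~\eqref{eq:key}. No bound
on moments or entropy is required.

\begin{proposition}
\label{prop:diss}
If $f^\epsilon$ and $f$ are probability densities with $f^\epsilon\wto f$, then
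$\liminf_{\epsilon\downarrow0}D_B^\epsilon(f^\epsilon)\ge D_L(f)$.
\end{proposition}

\begin{proof}
Fix $\xi\in C_c^\infty(\Omega;\R^3)$. Since $f^\epsilon f_*^\epsilon\wto ff_*$, Lemma~\ref{lem:boltz}
below gives
\[
\liminf_{\epsilon\downarrow0}D_B^\epsilon(f^\epsilon)\ge\lim_{\epsilon\downarrow0}J(f^\epsilon,\xi)=J(f,\xi).
\]
By Lemma~\ref{lem:landau}, the supremum of the right-hand side over $\xi$ is $D_L(f)$.
\end{proof}

\subsection{Boltzmann dissipation}

\begin{lemma}
\label{lem:boltz}
For each $\xi\in C_c^\infty(\Omega;\R^3)$ there is a constant $C_\xi$ such that
$D_B^\epsilon(f)\ge J(f,\xi)-C_\xi\epsilon$ for all $\epsilon\in(0,1]$ and all probability
densities $f$.
\end{lemma}

\begin{proof}
Replacing $\xi$ by $\Pi\xi$ does not decrease $J$, so we may assume $k\cdot\xi=0$. Set
\[
\zeta:=\tfrac14\,r^{-\gamma/2}\xi,\qquad\eta:=(\sigma-k)\cdot(\zeta+\zeta').
\]
The function $\eta$ is bounded and changes sign under the swap. It vanishes unless
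$(y,r)$ lies in a fixed compact subset of $\R^3\times(0,\infty)$. By Young's inequality
and~\eqref{eq:mean},
\[
(F'-F)\log\frac{F'}{F}=\frac{(F'-F)^2}{\Lambda(F,F')}\ge2(F'-F)\eta-\frac{F+F'}{2}\eta^2 .
\]
The left-hand side is non-negative, so we may discard the angles $\theta\le\delta$ from
$D_B^\epsilon$, for any $\delta>0$. On $\{\theta>\delta\}$ the function $\beta^\epsilon$ is integrable,
and hence so is each term on the right. Applying the swap to the terms containing
$F'$, we find
\begin{equation}
\label{eq:lower}
D_B^\epsilon(f)\ge-\iint_\Omega F\int_\delta^{\pi/2}
\Big[r^\gamma\int_{\Sk}\Big(\eta+\frac{\eta^2}{4}\Big)dp\Big]\beta^\epsilon(\theta)\,d\theta\,dv_*dv .
\end{equation}

It remains to expand the bracket. We have $\sigma-k=\theta p+O(\theta^2)$ and
$\zeta'-\zeta=\theta\,(p\cdot\nabla_k)\zeta+O(\theta^2)$. Since $k\cdot\zeta=0$, we also have
$(\sigma-k)\cdot\zeta=\sin\theta\;p\cdot\zeta$. Thus
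\[
\eta=2(\sigma-k)\cdot\zeta+(\sigma-k)\cdot(\zeta'-\zeta)
=2\theta\,p\cdot\zeta+\theta^2\,p\cdot(p\cdot\nabla_k)\zeta+O(\theta^3).
\]
By~\eqref{eq:circle}, the bracket in~\eqref{eq:lower} equals
\[
\pi\theta^2r^\gamma\big(\divk\zeta+|\zeta|^2\big)+O(\theta^3)
=\frac\pi8\,\theta^2\Big(\tn\cdot\xi+\frac12|\xi|^2\Big)+O(\theta^3).
\]
The error is uniform on $\Omega$ because of the compact support in $(y,r)$. Insert this
in~\eqref{eq:lower}, let $\delta\downarrow0$, and use~\eqref{eq:moments} and $\iint F=1$.
\end{proof}

\subsection{Landau dissipation}
The next lemma is the usual dual formula for the Fisher information, written for $\tn$.
It shows in passing that $D_L$ is weakly lower semicontinuous, so that
$t\mapsto D_L(f_t)$ is measurable in Theorem~\ref{thm:main}.

\begin{lemma}
\label{lem:landau}
For every probability density $f$,
$D_L(f)=\sup\{J(f,\xi):\xi\in C_c^\infty(\Omega;\R^3)\}$.
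\end{lemma}

\begin{proof}
In local coordinates for $k\in\Stwo$, the operator $\tn$ consists of the two angular
partial derivatives, up to a smooth invertible factor. The product and chain rules for
weak derivatives therefore apply to it. If $D_L(f)<\infty$, then
$\tn F=2\sqrt F\,\tn\sqrt F$, and
\[
J(f,\xi)=\iint\Big(2\sqrt F\,\xi\cdot\tn\sqrt F-\frac12F|\xi|^2\Big)\le D_L(f).
\]

Conversely, suppose that $S:=\sup_\xi J(f,\xi)$ is finite. Optimising over the multiples
of a given $\xi$ yields
\[
\Big|\iint F\,\tn\cdot\xi\Big|^2\le2S\iint F|\xi|^2 .
\]
The Riesz theorem in $L^2(F\,dv_*dv;\R^3)$ provides $W$ with $\iint F|W|^2\le2S$ and
$\tn F=FW\in L^1(\Omega)$. By the chain rule and dominated convergence,
\[
\tn\sqrt{F+\delta}=\frac{FW}{2\sqrt{F+\delta}}\longrightarrow\frac12\sqrt F\,W
\qquad\text{in }L^2(\Omega)\text{ as }\delta\downarrow0 .
\]
Hence $\tn\sqrt F=\frac12\sqrt F\,W$, and $D_L(f)=\frac12\iint F|W|^2\le S$.
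\end{proof}

\begin{remark}
\label{rem:diag}
One obtains the same $D_L$ if $\tn\sqrt F$ is defined by testing against all
$\xi\in C_c^\infty(\R^6;\R^3)$. For such $\xi$, the function
$\sqrt F\,|\tn\cdot\xi|\le C(f+f_*)\,r^{\gamma/2}\mathbf 1_{r\le C}$ is integrable. Cut-offs
depending only on $r$ commute with $\tn\cdot$, so they can be removed by dominated
convergence.
\end{remark}

\section{Lower semicontinuous convergence of the metric derivatives}
\label{sec:md}

The inequality~\eqref{eq:EDI} involves only the time integral of the squared metric
derivative, so this is the quantity we estimate. We must also control the second moment
of the limit, since its monotonicity does not follow from weak convergence.

\begin{proposition}
\label{prop:md}
The curve $f$ of Proposition~\ref{prop:cpct} has constant second moment and is
absolutely continuous for $d_L$. Along the subsequence chosen there,
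\[
\int_0^t|\dot f|_L^2\,ds\le\liminf_{\epsilon\downarrow0}\int_0^t|\dot f^\epsilon|_\epsilon^2\,ds
\qquad\text{for all }t\in[0,T].
\]
\end{proposition}

\begin{proof}
By restricting the curves, it suffices to treat $t=T$. Let $A\le K$ denote the lower
limit on the right.

\smallskip
\emph{Step 1: the flux.}
Let $X$ be the Hilbert space of vector fields on $(0,T)\times\Omega$ with norm
$\|U\|_X^2=\frac12\int_0^T\!\iint|U|^2ff_*$. For $\phi\in C_c^\infty((0,T)\times\R^3)$,
Lemma~\ref{lem:speed} and Cauchy--Schwarz give
\[
\Big|\int_0^T\!\!\int\partial_t\phi\,f^\epsilon\Big|^2
\le\Big(\int_0^T|\dot f^\epsilon|_\epsilon^2\,dt\Big)\Big(\int_0^TN_\epsilon(\phi_t,f_t^\epsilon)^2\,dt\Big).
\]
By Lemma~\ref{lem:N}, \eqref{eq:N} and dominated convergence in $t$, this becomes in the
limit
\[
\Big|\int_0^T\!\!\int\partial_t\phi\,f\Big|^2\le A\int_0^TN_0(\phi_t,f_t)^2\,dt=A\,\|\tn\phi\|_X^2 .
\]
So $\tn\phi\mapsto-\int_0^T\!\int\partial_t\phi\,f$ is a well-defined linear functional of norm
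at most $\sqrt A$ on a subspace of $X$. By the Riesz theorem, it is represented by some
$U\in X$ with $\|U\|_X^2\le A$. In other words, $M:=Uff_*$ satisfies~\eqref{eq:GCE} with
$\mu=f$, and
\[
\int_0^Ta(t)\,dt\le A,\qquad a(t):=\cA_L(f_t,M_t).
\]

\smallskip
\emph{Step 2: the second moment.}
Take $\kappa\in C_c^\infty(\R)$ with $\kappa(x)=x$ on $[0,1]$, and let
$\phi_R(v)=R^2\kappa(|v|^2/R^2)$. Then $\nabla\phi_R=w(v)v$ with $w$ scalar, and
$|w|+|D^2\phi_R|\le C$ and $|\phi_R|\le C|v|^2$ uniformly in $R$. Writing the projection as a
cross product, as in~\cite{D16,DH26}, we get
\[
|\tn\phi_R|^2=r^\gamma\big|(v-v_*)\times(wv-w_*v_*)\big|^2=r^\gamma(w-w_*)^2\,|v\times v_*|^2 .
\]
For $r\ge1$ this is at most $C|v|^2|v_*|^2$. For $r\le1$ it is at most $Cr^{4+\gamma}\le C$, by
Lemma~\ref{lem:Gamma}. It vanishes when $|v|,|v_*|<R$. Since
$\iint|v|^2|v_*|^2ff_*\le E^2$, dominated convergence gives $\|\tn\phi_R\|_X\to0$ as
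$R\to\infty$. By~\eqref{eq:GCE} and the weak continuity of $f$,
\[
\Big|\int\phi_R\,(f_t-f_s)\Big|\le\|U\|_X\|\tn\phi_R\|_X\longrightarrow0
\qquad\text{for all }s,t\in[0,T].
\]
Hence $\int|v|^2f_t$ is constant. In particular, $(f,M)\in GCE_T$.

\smallskip
\emph{Step 3: the metric derivative.}
The restriction of $(f,M)$ to $[s,t]$, run in either direction, is admissible in the
definition of $d_L$. Therefore
\[
d_L(f_s,f_t)\le\Big((t-s)\int_s^ta\Big)^{1/2}\le\frac12\int_s^t(1+a).
\]
The second bound shows that $f$ is absolutely continuous for $d_L$. The first bound and
Lebesgue's differentiation theorem give $|\dot f|_L^2\le a$ almost everywhere. Thus
$\int_0^T|\dot f|_L^2\le A$.
\end{proof}

\begin{remark}
The angular kernels entered only through~\eqref{eq:moments}. If $\beta^\epsilon\ge0$ is any
family on $[0,\pi/2]$ with $\int\theta^2\beta^\epsilon\to8/\pi$ and $\int\theta^3\beta^\epsilon\to0$,
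the errors $O(\epsilon)$ in Lemmas~\ref{lem:Gamma} and~\ref{lem:boltz} become $o(1)$, and the
rest of the proof changes only in its constants. Theorem~\ref{thm:main} therefore also
covers the Coulomb kernel with logarithmic cut-off, namely $\gamma=-3$ and
$\beta^\epsilon(\theta)=\frac{8}{\pi\log(1/\epsilon)}\,\theta^{-3}\mathbf 1_{\theta\ge\epsilon}$.
\end{remark}

\end{document}
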